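# A short proof of the weak splitting theorem for Drinfeld doubles, and its correct form for Heisenberg doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimov constructed weak splittings of Poisson submersions from quotients of Drinfeld doubles, and stated an analogue for Heisenberg doubles. We derive the Drinfeld theorem, including the explicit Dirac complement, from a one-line formula and rank–nullity for a single linear map. The Heisenberg analogue is false as stated, already for $SL_2(\mathbb C)$. Our argument proves it in exactly the cases where it is true.

## 1. Setting and results

We work over $\mathbb R$ or $\mathbb C$. Lie groups are second countable, and orbits carry their usual structure of immersed submanifolds. A superscript $0$ denotes an annihilator.

### Weak splittings

A submanifold $X$ of a Poisson manifold $(M,\Pi)$ is *Poisson–Dirac* if it meets each symplectic leaf cleanly in a symplectic submanifold, and the resulting symplectic forms come from a smooth Poisson structure on $X$. It *admits a Dirac projection* with associated subbundle $E$ if

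$$TM|_X=TX\oplus E,\qquad \Pi|_X=\Pi_X+\Pi_E,\quad \Pi_X\in\Gamma(\wedge^2TX),\ \ \Pi_E\in\Gamma(\wedge^2E).$$

We use the standard fact that such an $X$ is Poisson–Dirac with induced structure $\Pi_X$ ([CF, Proposition 7]; see also [BFM]).

Let $\eta:(M,\Pi)\to(P,\pi)$ be a surjective Poisson submersion. A section $\sigma$ over a Poisson submanifold $Y\subset P$ is a *weak section* if $\sigma(Y)$ is Poisson–Dirac with induced structure $\sigma_*(\pi|_Y)$. A *weak splitting* is a partition of $P$ into submanifolds that are unions of symplectic leaves, with a weak section over each [GY].

### The doubles

Let $(\mathfrak d,\mathfrak g_+,\mathfrak g_-)$ be a Manin triple. Thus $\mathfrak d$ has a nondegenerate invariant symmetric form, $\mathfrak g_\pm=\mathfrak g_\pm^\perp$ are subalgebras, and $\mathfrak d=\mathfrak g_+\oplus\mathfrak g_-$. The projections $p_\pm:\mathfrak d\to\mathfrak g_\pm$ are adjoint to each other. We identify $\mathfrak d^*$ with $\mathfrak d$.

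For dual bases $x_j$ of $\mathfrak g_+$ and $\xi_j$ of $\mathfrak g_-$, put $r=\frac12\sum\xi_j\wedge x_j$. Writing $\sharp$ for contraction in the first slot, we have

$$r^\sharp=\tfrac12(p_+-p_-).$$

Let $D$ be a connected Lie group with Lie algebra $\mathfrak d$. Let $N_\pm$ be the normalizers of $\mathfrak g_\pm$ in $D$, or any open subgroups of them. Set

$$H=N_+\cap N_-,\qquad M=D/H,\qquad P=D/N_+.$$

Gothic letters denote the corresponding Lie algebras.

The *Drinfeld double* ($\epsilon=-$) and the *Heisenberg double* ($\epsilon=+$) are the Poisson structures

$$\Pi_\epsilon=L(r)+\epsilon R(r)$$

on $D$, where $L$ and $R$ denote left and right invariant extension. They descend to $M$ because $\mathrm{Ad}_H$ fixes $r$. Since $r\in\mathfrak g_+\wedge\mathfrak d$, the field $L(r)$ projects to zero on $P$. Hence the projection

$$\eta:(M,\Pi_\epsilon)\to(P,\pi_\epsilon),\qquad \pi_\epsilon=\epsilon\chi(r),$$

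is Poisson, where $\chi$ is the infinitesimal action. (In [Y] the base structure is written $\chi(r)$ in both cases. This corresponds to the opposite overall sign of $\Pi_-$, which affects nothing below.)

### The theorem

Fix a sign $\epsilon$, an element $d\in D$ and a Lie subgroup $Q\subset D$. Put

$$K=N_\epsilon\cap dQd^{-1},\qquad X=K\cdot dH\subset M,\qquad Y=K\cdot dN_+\subset P.$$

The hypotheses are:

- **(H1)** $Q\cap N_+=H$ and $dHd^{-1}\subset N_\epsilon$;
- **(H2)** $\mathfrak n_\epsilon=\mathfrak k+(\mathfrak n_\epsilon\cap\mathrm{Ad}_d\mathfrak n_+)$;
- **(H3)** $\mathfrak n_\epsilon+\mathrm{Ad}_d(\mathfrak n_++\mathfrak q^\perp)=\mathfrak d$.

For $m\in Kd$, let $E_{mH}\subset T_{mH}M$ be the image of

$$R_m\big(p_{-\epsilon}\mathrm{Ad}_d\mathfrak q^\perp\big)+L_m(\mathfrak n_+).$$

The desired conclusion is:

> **(W)** The map $\sigma(gdN_+)=gdH$, $g\in K$, is a weak section of $\eta$ over $Y$. Its image $X$ admits a Dirac projection with associated bundle $E$.

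**Theorem 1.** *Assume (H1)–(H3).*

*(a) For the Drinfeld double, (W) holds.*

*(b) For the Heisenberg double, (W) holds if $\dim\mathfrak n_+\le\dim\mathfrak n_-$. In general, it holds if and only if*

$$p_+(\mathrm{Ad}_m\mathfrak n_+^\perp)\subset\mathfrak k+(\mathfrak n_++\mathrm{Ad}_m\mathfrak n_+)^\perp\quad\text{for all }m\in Kd.\tag{R}$$

**Corollary 2.** *Let $\mathcal D$ be a set of representatives for $N_\epsilon\backslash D/N_+$. Suppose that each $d\in\mathcal D$ satisfies (H1), (H3) and*

$$N_\epsilon=(N_\epsilon\cap dQd^{-1})(N_\epsilon\cap dN_+d^{-1}).\tag{F}$$

*If $\epsilon=+$, suppose also that $\dim\mathfrak n_+\le\dim\mathfrak n_-$, or more generally that (R) holds for each $d$. Then the $N_\epsilon$-orbits in $P$ and the sections $\sigma$ form a weak splitting of $\eta$. The image of each section admits a Dirac projection with associated bundle $E$.*

### Previous work and what is new

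Goodearl and Yakimov [GY, Theorem 3.2] constructed weak splittings for the standard Poisson structures on flag varieties. For general Manin triples, the Drinfeld cases of Theorem 1 and Corollary 2 are due to Yakimov [Y, Theorems 3.4 and 3.5, Remark 3.6]. He also assumes $\mathfrak n_++\mathfrak q=\mathfrak d$, which is not needed.

His is the only earlier proof of the general theorem that I know. It works with a lift of $E$ to $D$ and has four parts:

1. two chains of inclusions show that this lift and $T(Kd)$ span $TD$;
2. a separate computation finds the dimension of $p_+\mathrm{Ad}_d\mathfrak q^\perp$;
3. the full formula for $\Pi_-^\sharp$ is applied to the conormal bundle of $Kd$;
4. an equivariance check allows descent to $D/H$.

The second part invokes $\mathrm{Ad}_d^{-1}\mathfrak h\subset\mathfrak h$, which is not among the stated hypotheses.

The new observation is that **$E^0$ is the kernel of one natural map**. This map sends a covector on the base to the component of its Hamiltonian vector normal to $X$. With that description, $\Pi_\epsilon$ has no mixed terms by definition, and no descent is needed. Rank–nullity gives complementarity and smoothness together. We never compute the dimension of $p_+\mathrm{Ad}_d\mathfrak q^\perp$, and we evaluate $\Pi_\epsilon^\sharp$ only on covectors from the base, where it is just $p_\epsilon$.

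The Heisenberg statements [Y, Theorems 4.1 and 4.2] are asserted without condition (R), and their proof is omitted as analogous. They cannot be proved in that form: Section 3 gives a counterexample to both. To my knowledge, the counterexample and the criterion (R) are new.

Extending a Hamiltonian so that its vector field is tangent to a submanifold is Dirac's classical idea; see [BFM] for a modern account. Three ingredients below are also known, and we prove them directly. Formula (1) is a special case of the formulas in [Y, Lemma 3.1], up to the sign convention above. Its consequence for orbits is in [LY, Theorem 2.3]. The identification of the induced structure in Step 3 is as in [GY, Proposition 2.5].

## 2. The proof

### One formula

For $m\in D$, right translation gives identifications

$$T_{mH}M=\mathfrak d/\mathrm{Ad}_m\mathfrak h,\qquad T^*_{mN_+}P=\mathrm{Ad}_m\mathfrak n_+^\perp\subset\mathrm{Ad}_m\mathfrak g_+.$$

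We regard $T^*_{mN_+}P$ as a subspace of $T^*_{mH}M$ via $\eta^*$. In this trivialization $L(r)$ is $\mathrm{Ad}_mr$, and $(\mathrm{Ad}_mr)^\sharp$ is multiplication by $\frac12$ on $\mathrm{Ad}_m\mathfrak g_+$. So for $\beta\in T^*_{mN_+}P$,

$$\Pi_\epsilon^\sharp\beta=\tfrac12\beta+\tfrac\epsilon2(p_+-p_-)\beta=p_\epsilon\beta\pmod{\mathrm{Ad}_m\mathfrak h}.\tag{1}$$

Projecting (1) to $P$ shows that every Hamiltonian trajectory in $P$ satisfies $\dot y(t)=\xi(t)\cdot y(t)$ for a smooth curve $\xi(t)\in\mathfrak g_\epsilon$. Hence $y(t)=g(t)y(0)$, where $g(t)\in N_\epsilon$ solves $\dot gg^{-1}=\xi$ with $g(0)=1$. Thus **every $N_\epsilon$-orbit in $P$ is a union of symplectic leaves**.

### Proof of Theorem 1

By (H1), the points $dH$ and $dN_+$ have the same stabilizer $dHd^{-1}$ in $K$. So $\eta:X\to Y$ is a diffeomorphism with inverse $\sigma$. By (H2), $Y$ is open in an $N_\epsilon$-orbit, so it is a Poisson submanifold. Since $\mathfrak n_++\mathfrak n_-=\mathfrak d$ and $\mathfrak n_+\cap\mathfrak n_-=\mathfrak h$,

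$$\operatorname{codim}Y=(\dim\mathfrak n_--\dim\mathfrak h)-(\dim\mathfrak k-\dim\mathfrak h)=\dim\mathfrak n_--\dim\mathfrak k.\tag{2}$$

Consider the smooth bundle map over $X\cong Y$ given by

$$A:T^*P|_Y\longrightarrow TM|_X/TX,\qquad A\beta=\Pi_\epsilon^\sharp\beta\bmod TX.$$

We study it at a point $mH$ with $m\in Kd$. Conjugating by an element of $K$ shows that $\mathrm{Ad}_m\mathfrak q=\mathrm{Ad}_d\mathfrak q$, and that (H3) holds with $m$ in place of $d$. The target of $A$ at this point is $\mathfrak d/\mathfrak k$, and (1) says

$$A\beta=p_\epsilon\beta\bmod\mathfrak k,\qquad\text{where }\ \mathfrak k=\mathfrak n_\epsilon\cap\mathrm{Ad}_d\mathfrak q.$$

**Step 1: $\ker A=E^0$.** Let $\beta\in T^*P=(\mathrm{Ad}_m\mathfrak n_+)^\perp$. Since $p_\epsilon\beta$ always lies in $\mathfrak n_\epsilon$, and $p_\epsilon$ is adjoint to $p_{-\epsilon}$,

$$A\beta=0\iff p_\epsilon\beta\in\mathrm{Ad}_d\mathfrak q\iff\beta\perp p_{-\epsilon}\mathrm{Ad}_d\mathfrak q^\perp.$$

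These $\beta$ are exactly the elements of $E^0$.

**Step 2: rank–nullity.** The conormal space of $Y$ is

$$Z=(\mathfrak n_\epsilon+\mathrm{Ad}_m\mathfrak n_+)^\perp\subset\mathfrak g_\epsilon,$$

so $p_\epsilon$ is the identity on $Z$. Taking orthogonal complements in (H3) gives $Z\cap\mathrm{Ad}_d\mathfrak q=0$. Therefore $A$ is injective on $Z$.

Suppose that $\dim\mathfrak n_\epsilon\le\dim\mathfrak n_-$, which is automatic in the Drinfeld case. Since $A$ takes values in $\mathfrak n_\epsilon/\mathfrak k$, equation (2) gives $\operatorname{rank}A\le\dim Z$. Hence

$$T^*P=Z\oplus\ker A.\tag{3}$$

**Step 3: if (3) holds at every point, then (W) holds.** By (3), $A$ has constant rank, so $E$ is a subbundle. Also by (3), restriction maps $E^0=\ker A$ isomorphically onto $T^*P/Z=T^*Y\cong T^*X$. This says that

$$TM|_X=TX\oplus E.$$

By the definition of $A$, we have $\Pi_\epsilon(E^0,(TX)^0)=0$. So $\Pi_\epsilon|_X=\Pi_X+\Pi_E$, with no mixed term. For $\beta,\gamma\in E^0$, since $\eta$ is Poisson,

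$$\Pi_X(\beta|_{TX},\gamma|_{TX})=\Pi_\epsilon(\beta,\gamma)=\pi_\epsilon(\beta,\gamma)=(\pi_\epsilon|_Y)(\beta|_{TY},\gamma|_{TY}).$$

Thus $\Pi_X=\sigma_*(\pi_\epsilon|_Y)$. This proves (a) and the first assertion of (b).

**The criterion in (b).** Step 1 and the injectivity of $A|_Z$ used no dimension assumption. Given that injectivity, (3) is equivalent to $\operatorname{im}A=A(Z)$, which for $\epsilon=+$ is (R). So (R) implies (W) by Step 3. Conversely, (W) gives

$$\dim\ker A=\dim E^0=\dim X=\dim P-\dim Z,$$

and this implies (3). ∎

### Proof of Corollary 2

By (F), the group $K$ is transitive on $N_\epsilon\cdot dN_+$. So $Y$ is this whole orbit, and comparing tangent spaces gives (H2). These orbits partition $P$ and are unions of symplectic leaves. Apply Theorem 1 to each of them. ∎

If $D$ and $Q$ are complex algebraic groups, then $X$ and $Y$ are smooth locally closed subvarieties, both isomorphic to $K/dHd^{-1}$, and $A$ is algebraic. So $\sigma$ and $E$ are algebraic as well.

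## 3. The Heisenberg statement needs an extra condition

**Proposition 3.** *There is a Heisenberg double, with a subgroup $Q$ and a set $\mathcal D$ of representatives for $N_+\backslash D/N_+$, such that:*

- *$\mathfrak n_++\mathfrak q=\mathfrak d$;*
- *every $d\in\mathcal D$ normalizes $H$ and satisfies (H1)–(H3) and (F);*
- *for one $d\in\mathcal D$, the submanifold $X$ is not Poisson–Dirac.*

The first two items include all the hypotheses of [Y, Theorems 4.1 and 4.2]. By the third, changing the bundle $E$ cannot save those statements.

*Proof.* Regard $D=SL_2(\mathbb C)$ as a real group, with $\langle x,y\rangle=\operatorname{Im}\operatorname{tr}(xy)$. Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2(\mathbb C)$, and put $t=ih$. Let $T$ be the diagonal subgroup, and let $U_+$ and $U_-$ be the upper and lower unitriangular subgroups. Take the Iwasawa Manin triple

$$\mathfrak g_+=\mathbb Rh+\mathbb Ce,\qquad\mathfrak g_-=\mathfrak{su}_2.$$

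The normalizers are $N_+=TU_+$ and $N_-=SU(2)$, of real dimensions $4$ and $3$. Their intersection is $H=\exp(\mathbb Rt)$. Put

$$Q=HU_-,\qquad\mathcal D=\{1,s\},\qquad s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

By the Bruhat decomposition, $\mathcal D$ represents the double cosets. Both its elements normalize $H$, and $Q\cap N_+=H$, so (H1) holds. The algebra $\mathfrak q=\mathbb Rt+\mathbb Cf$ satisfies $\mathfrak q^\perp=\mathfrak q$ and $\mathfrak n_++\mathfrak q=\mathfrak d$, so (H3) holds. Condition (F) reads $N_+=H\cdot N_+$ for $d=1$ and $N_+=(HU_+)\cdot T$ for $d=s$. Both are true, and (H2) follows.

Now take $d=s$. Then $K=HU_+$ and $\mathfrak k=\mathbb Rt+\mathbb Ce=\mathfrak k^\perp$. Let $m=\exp(ze)s$ with $z\neq0$, and set

$$\alpha=-\mathrm{Ad}_mt=t-2ize.$$

Since $\alpha\in\mathfrak k^\perp$, it is conormal to $X$ at $mH$. Since $\alpha\in\mathrm{Ad}_m\mathfrak g_-$, we have $(\mathrm{Ad}_mr)^\sharp\alpha=-\frac12\alpha$. Therefore

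$$v:=\Pi_+^\sharp\alpha=-\tfrac12\alpha+\tfrac12(p_+-p_-)\alpha=-p_-\alpha=-t\pmod{\mathrm{Ad}_m\mathfrak h}.$$

The vector $v$ is tangent to $X$, because $t\in\mathfrak k$. It is nonzero, because $\mathrm{Ad}_m\mathfrak h=\mathbb R\alpha$ and $z\ne0$.

Let $(S,\omega)$ be the symplectic leaf through $mH$. Then $v\in TS\cap TX$, and $\omega(v,w)=\pm\alpha(w)=0$ for every $w\in TS\cap TX$. So $\omega$ is degenerate on $TS\cap TX$, and $X$ is not Poisson–Dirac. ∎

This example is the compact rank-one case of the application [Y, Theorem 5.6]. In contrast, the standard Manin triple on the sum of a simple Lie algebra and its Cartan subalgebra has $\dim\mathfrak n_+=\dim\mathfrak n_-$. So Corollary 2 gives both the Drinfeld and the Heisenberg weak splittings for the standard Poisson structure on a flag variety [Y, §5.1].

## References

[BFM] L. C. Brambila, P. Frejlich and D. Martínez Torres, *Coregular submanifolds and Poisson submersions*, arXiv:2010.09058.

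[CF] M. Crainic and R. L. Fernandes, *Integrability of Poisson brackets*, J. Differential Geom. 66 (2004), 71–137.

[GY] K. R. Goodearl and M. Yakimov, *Poisson structures on affine spaces and flag varieties. II*, Trans. Amer. Math. Soc. 361 (2009), 5753–5780; arXiv:math/0509075.

[LY] J.-H. Lu and M. Yakimov, *Group orbits and regular partitions of Poisson manifolds*, Comm. Math. Phys. 283 (2008), 729–748; arXiv:math/0609732.

[Y] M. Yakimov, *Weak splittings of quotients of Drinfeld and Heisenberg doubles*, arXiv:1402.0883.

Numbered statements in [GY], [LY] and [Y] refer to the arXiv versions.
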